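\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Ack{\textup{A}}
\newcommand\I{\mathscr{I}}
\newcommand\ext{\textup{ext}}
\newcommand\ran{\textup{ran}}
\renewcommand{\ker}{\textup{ker}}
\newcommand\eps{\mathrel{\varepsilon}}
\newcommand\cat{{}^\frown}
\newcommand\IRepl{\I_{\textup{Repl}}}
\newcommand\IColl{\I_{\textup{Coll}}}
\newcommand\IRP{\I_{\textup{RP-}}}

\title{\textbf{Replacement and Reflection in Ackermann's Set Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Ackermann's set theory, in its original form without the Axiom of Foundation, does not prove the Replacement scheme for sets, even with the help of the Axiom of Choice and the Partial Reflection Principle. Hence Foundation cannot be dropped from Reinhardt's theorem that the theory proves ZF. We also determine all implications among Replacement, Collection, Partial Reflection and Reflection over Ackermann's theory with choice.
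\end{abstract}

\maketitle

\section{Introduction}

Ackermann's set theory $\Ack$ \cite{Ackermann} rests on one idea: a collection of sets is itself a set whenever it can be described without using the notion of set. Its variables range over \textit{classes}. Its language consists of $\in$ and a constant $V$, whose members are called \textit{sets}. The axioms are as follows.
\begin{itemize}
\item [] (A1) $\forall z (z \in x \leftrightarrow z \in y) \to x = y$.
\item [] (A2) $\exists z \forall x (x \in z \leftrightarrow x \in V \land \varphi)$, for any formula $\varphi$ in which $z$ is not free.
\item [] (A3) $y \in V \land (x \in y \lor x \subseteq y) \to x \in V$.
\item [] (A4) $\bar p \in V \land \forall x (\varphi(x, \bar p) \to x \in V) \to \exists z \in V \, \forall x (x \in z \leftrightarrow \varphi(x, \bar p))$, for any formula $\varphi$ that does not mention $V$ and has only the free variables shown.
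\end{itemize}
From these Ackermann derived Zermelo's axioms for $V$, along with a form of Replacement (Proposition \ref{prop:outer}). L\'evy \cite{Levy} pointed out that this form falls short of the usual scheme relativized to $V$, and he raised the problem of whether the usual scheme is provable. Subsequent work concentrated on $\Ack^*$, which is $\Ack$ plus Foundation for sets. L\'evy and Vaught \cite{LevyVaught} proved partial reflection in $\Ack^*$, and Reinhardt \cite{Reinhardt} proved Replacement in it. Together with L\'evy's upper bound, this gives the following.

\begin{theorem*}[L\'evy, Reinhardt]
For every $\in$-sentence $\varphi$, $\Ack^* \vdash \varphi^V$ if and only if $\textup{ZF} \vdash \varphi$. \qed
\end{theorem*}

\noindent Foundation, however, is not among Ackermann's axioms. Passing to the well-founded sets shows that $\Ack$ has the consistency strength of ZF, but it tells us nothing about Replacement in $V$ itself. We know of no published answer to L\'evy's problem for $\Ack$, and the purpose of this paper is to give one.

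We consider the following schemes. Over $\Ack$, these schemes and the Axiom of Choice (AC) are always understood as relativized to $V$.
\begin{itemize}
\item [] (Replacement) $\forall x \in w \, \exists ! y \, \varphi(x, y, p) \to \exists v \, \forall x \in w \, \exists y \in v \, \varphi(x, y, p)$.
\item [] (Collection) $\forall x \in w \, \exists y \, \varphi(x, y, p) \to \exists v \, \forall x \in w \, \exists y \in v \, \varphi(x, y, p)$.
\item [] (RP$^-$) $\varphi(x) \to \exists t (x \in t \land t \text{ is transitive} \land \varphi^t(x))$.
\item [] (RP) $\forall x \exists t (x \subseteq t \land t \text{ is transitive} \land \forall \bar v \in t (\varphi(\bar v) \leftrightarrow \varphi^t(\bar v)))$.
\end{itemize}
By Reinhardt's theorem, all four hold in $\Ack^*$. Throughout, we assume that ZF is consistent.

\begin{maintheorem}\label{main1}
$\Ack$ does not prove Replacement. More precisely,
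\begin{enumerate}
\item $\Ack$ + AC does not prove Replacement for $\Delta_0$ formulas;
\item $\Ack$ + AC + RP$^-$ is consistent with there being a map from $\omega$ cofinally into the ordinals of $V$ that is definable over $V$ without parameters.
\end{enumerate}
\end{maintheorem}

\noindent Both statements remain true if the classes are required to satisfy every axiom of ZFC other than Foundation. Moreover, adding Replacement to $\Ack$ does not restore the other principles.

\begin{maintheorem}\label{main2}
Over $\Ack$ + AC, none of the principles below is provable, and no implication holds between them other than those obtained by composing the arrows.
\begin{center}
\begin{tikzpicture}[yscale=0.65, xscale=0.9, >=stealth]
\node (RP) at (0, 6) {RP};
\node (CP) at (0, 4) {Collection $\land$ RP$^-$};
\node (C) at (-2.5, 2) {Collection};
\node (RR) at (2.5, 2) {Replacement $\land$ RP$^-$};
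\node (R) at (-2.5, 0) {Replacement};
\node (P) at (2.5, 0) {RP$^-$};
\draw[->] (RP) -- (CP);
\draw[->] (CP) -- (C);
\draw[->] (CP) -- (RR);
\draw[->] (C) -- (R);
\draw[->] (RR) -- (R);
\draw[->] (RR) -- (P);
\end{tikzpicture}
\end{center}
\end{maintheorem}

Our method is that of Glazer and Yao \cite{GlazerYao}, who separate Collection, RP$^-$ and RP in choiceless set theory with urelements. They use \textit{small-kernel models}, which admit an object only if the urelements it is built from form a member of a given ideal. Such models have a long history, for which we refer to their paper. We take two of their arguments. In the first, Replacement holds because any urelement outside the parameters can be moved. In the second, RP$^-$ holds because the whole model can be simulated inside a small part of itself.

The new point is that the first argument also verifies Ackermann's scheme (A4), provided the moving is done among the \textit{classes}. An object can then be unique in $V$ and still have an indistinguishable twin outside $V$, and this is what allows Replacement to fail. In place of urelements we use non-well-founded sets that carry labels, in the style of Rieger \cite{Rieger}. Ranks are controlled by an elementary initial segment of the universe, as in L\'evy's models of $\Ack^*$ \cite{Levy}. The ideal of well-founded trees in Section \ref{sub:coll} is borrowed from Friedman, Gitman and Kanovei \cite{FGK}.

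\subsection{Preliminaries}
We write $R_\alpha$ for the set of well-founded sets of rank less than $\alpha$, keeping $V$ for Ackermann's constant. A set is \textit{supertransitive} if it is transitive and every subset of a member is a member. As in \cite{GlazerYao}, RP$^\sim$ is the strengthening of RP$^-$ in which $t$ must be supertransitive.

Our models are built in the theory ZFC$_\lambda$, whose universe we call \textit{the ground}. This theory is ZFC with a constant $\lambda$, the axiom that $\lambda = \langle \lambda_n \mid n < \omega \rangle$ is a strictly increasing sequence of ordinals, and, for each $\in$-formula $\varphi$, the axiom
$$\forall n < \omega \, \forall \bar x \in R_{\lambda_n} (\varphi(\bar x) \leftrightarrow \varphi^{R_{\lambda_n}}(\bar x)).$$
We set $\kappa = \sup_n \lambda_n$.

\begin{lemma}\label{lemma:ground}
ZFC$_\lambda$ is consistent. It proves that $R_\kappa$ reflects each $\in$-formula. In particular, $R_\kappa$ contains every set that is definable in the ground from members of $R_\kappa$ by an $\in$-formula.
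\end{lemma}
\begin{proof}
By the L\'evy--Montague theorem, ZFC proves that some $\lambda$ satisfies any given finite list of the new axioms. Finitely many members of $R_\kappa$ lie in a single $R_{\lambda_n}$, which contains a witness to any true existential statement about them. So $R_\kappa$ passes the Tarski--Vaught test.
\end{proof}

\section{Results in $\Ack$}

We first record what $\Ack$ does prove.

\begin{prop}[Ackermann \cite{Ackermann}]\label{prop:zermelo}
$V$ satisfies Extensionality, Pairing, Union, Powerset, Infinity and Separation. \qed
\end{prop}

\begin{prop}[Ackermann \cite{Ackermann}]\label{prop:outer}
Let $\varphi$ be an $\in$-formula and $w, p \in V$. If every class $y$ with $\exists x \in w \, \varphi(x, y, p)$ is a set, then these $y$ form a set.
\end{prop}
\begin{proof}
Apply (A4) to $\exists x \in w \, \varphi(x, y, p)$.
\end{proof}

\noindent The hypothesis here concerns all classes $y$, and the quantifiers of $\varphi$ range over all classes. Replacement in $V$ concerns sets $y$ and the formula $\varphi^V$, to which (A4) does not apply.

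\begin{prop}\label{prop:arrows}
The arrows in Main Theorem \ref{main2} hold over $\Ack$.
\end{prop}
\begin{proof}
Only RP $\to$ Collection needs an argument, and the standard one works in $V$ by Proposition \ref{prop:zermelo} (compare \cite[Section 3]{GlazerYao}). Two formulas $\varphi_0$ and $\varphi_1$ can be reflected at once, by reflecting $(v = 0 \land \varphi_0) \lor (v = 1 \land \varphi_1)$ to a set that contains $0$ and $1$. A transitive set that contains $w$ and $p$ and reflects both $\varphi$ and $\exists y \, \varphi$ has a witness for every $x \in w$.
\end{proof}

\section{Independence results}

From now on we work in ZFC$_\lambda$. We will establish the following, which together with the $\Delta_0$ example of Proposition \ref{prop:delta0} yield both main theorems.
\begin{enumerate}
\item $\Ack$ + AC + RP$^\sim$ $\nvdash$ Replacement
\item $\Ack$ + AC + RP$^\sim$ + Replacement $\nvdash$ Collection
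\item $\Ack$ + AC + Collection $\nvdash$ RP$^-$
\item $\Ack$ + AC + RP$^\sim$ + Collection $\nvdash$ RP
\end{enumerate}
All the models have the same classes. They differ only in the interpretation of $V$.

\subsection{Models of $\Ack$ with small kernels}

\begin{definition}\
\begin{enumerate}
\item An \textit{entry} is a triple $(\ell, k, \xi)$, where $\ell$ is any set, $k < \omega$, and $\xi$ is an ordinal. We call $\ell$ its \textit{label}, $k$ its \textit{kind}, and $\xi$ its \textit{index}.
\item A \textit{node} is a nonempty finite sequence of entries. Its label, kind and index are those of its last entry. If $r$ and $s = r \cat (\ell, k, \xi)$ are nodes, then $r$ is the \textit{parent} of $s$, and $s$ is a \textit{child} of $r$.
\item A \textit{tree} is a set of nodes closed under parents.
\item Define $\check x = \langle 1, \{\check y \mid y \in x\} \rangle$ by recursion. For a node $s$ with label $\ell$, let $a_s = \langle 0, s \rangle$ and
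$$E_s = \{a_s, \check \ell\} \cup \{a_r \mid r \text{ is the parent of } s\}.$$
\item $U$ is the least class that contains every $a_s$, and contains $\langle 1, X \rangle$ whenever $X \subseteq U$ is a set not of the form $E_s$. Members of $U$ are \textit{objects}, and the $a_s$ are \textit{atoms}.
\item Let $\ext(a_s) = E_s$ and $\ext(\langle 1, X \rangle) = X$. Write $x \eps y$ for $x \in \ext(y)$.
\item The \textit{kernel} $\ker(a_s)$ is the set of nonempty initial segments of $s$, and $\ker(\langle 1, X \rangle) = \bigcup_{x \in X} \ker(x)$.
\end{enumerate}
\end{definition}

\noindent All of these notions are definable in the ground without parameters. Every $\check x$ is an object with empty kernel. Every kernel is a tree, and for every object $x$, including the atoms,
\begin{equation}\label{eq:ker}
\ker(x) = \bigcup_{y \eps x} \ker(y).
\end{equation}

The set $E_s$ determines $s$, since $s$ is the longest node whose atom lies in $E_s$. So every set $X \subseteq U$ equals $\ext(x)$ for exactly one object $x$, which we denote by $[X]$. Rieger's theorem (\cite{Rieger}; see \cite{Aczel}) says that a set-like class relation with this property satisfies all axioms of ZFC except possibly Foundation. Thus $(U, \varepsilon)$ does.

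The atoms are exactly the objects $x$ with $x \eps x$. We transfer the words label, kind, parent and child from nodes to atoms. If $a$ has label $\ell$, then $\check \ell$ is the only member of $a$ that is not an atom, and the parent of $a$, if there is one, is the only atom in $a$ other than $a$. So being an atom, having a given label and being a child of a given atom are all $\Delta_0$ in $(U, \varepsilon)$. Kinds and indices have no such description.

Let $K$ be a class of nodes closed under parents, and let $U(K) = \{x \in U \mid \ker(x) \subseteq K\}$. By \eqref{eq:ker}, $U(K)$ is supertransitive in $(U, \varepsilon)$. An \textit{embedding} of $K$ is an injection from $K$ into the nodes that preserves lengths, labels and parents. An \textit{automorphism} is an embedding of the class of all nodes onto itself.

\begin{lemma}\label{lemma:embedding}
Every embedding $e$ of $K$ extends to an $\varepsilon$-isomorphism from $U(K)$ onto $U(e[K])$. The extension satisfies $\ker(ex) = e[\ker(x)]$, and it fixes $x$ whenever $e$ is the identity on $\ker(x)$.
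\end{lemma}
\begin{proof}
Set $e a_s = a_{e(s)}$ and $e \langle 1, X \rangle = \langle 1, e[X] \rangle$. By induction this map is injective and has the two stated properties. In particular it fixes each $\check \ell$, so $e[E_s] = E_{e(s)}$. If $e[X] = E_{s'}$, then $s' = e(s)$ for some $s$ with $a_s \in X$, and injectivity gives $X = E_s$. Hence $e$ sends objects to objects, and $\ext(ex) = e[\ext(x)]$. The extension of the embedding $e^{-1}$ is its inverse.
\end{proof}

The \textit{cone} of a node $s$ consists of the nodes that extend $s$, including $s$ itself. Suppose $s$ and $s'$ differ only in their last entries and have the same label. Then exchanging $s \cat u$ with $s' \cat u$ for every finite sequence $u$ of entries is an automorphism, which we say \textit{swaps the cones} of $s$ and $s'$.

\begin{definition}
An \textit{ideal} is a class $\I$ of trees that contains $\emptyset$ and is closed under subtrees and finite unions, such that no tree in $\I$ has a node of kind $0$. Define
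$$M(\I) = \{x \in U \mid \ker(x) \in \I\} \quad \text{and} \quad M_\kappa(\I) = M(\I) \cap R_\kappa.$$
\end{definition}

\noindent The definition of $\I$ may use parameters, including $\lambda$. The atoms of kind $0$ are held in reserve, to serve as twins outside $V$.

\begin{theorem}\label{thm:model}
Let $\I$ be an ideal and $M = M_\kappa(\I)$. Then $(U, \varepsilon)$, with $V$ interpreted as $[M]$, satisfies $\Ack$ + AC.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:ground}, $R_\kappa$ is closed under $\ext$ and under $X \mapsto [X]$. With \eqref{eq:ker}, this gives the following.
\begin{itemize}
\item [] ($*$) If $X \subseteq U$, $X \in R_\kappa$ and $\bigcup_{x \in X} \ker(x) \in \I$, then $[X] \in M$.
\end{itemize}

(A1) holds because $\ext$ is injective. (A2) holds because $M$ is a set, so that each of its definable subclasses is the extension of an object. For (A3), let $y \in M$. If $x \eps y$, then $x \in R_\kappa$ and $\ker(x) \subseteq \ker(y)$, so $x \in M$. If $\ext(x) \subseteq \ext(y)$, then $x \in M$ by ($*$).

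For AC, let $y \in M$ be a family of pairwise disjoint nonempty sets in the sense of $\varepsilon$. In the ground, choose a set $X$ consisting of one element of $\ext(x)$ for each $x \eps y$. Then $[X] \in M$ by ($*$), and $[X]$ is a transversal for $y$.

It remains to verify (A4). Let $\bar p \in M$, and suppose that
$$X = \{x \in U \mid (U, \varepsilon) \models \varphi(x, \bar p)\}$$
is included in $M$. Then $X$ is a set. It is definable in the ground from $\bar p$ alone, since $\varphi$ does not mention $V$. So $X \in R_\kappa$ by Lemma \ref{lemma:ground}. Let $t \in \I$ be the union of the kernels of the parameters. By ($*$), it is enough to show that $\ker(x) \subseteq t$ for every $x \in X$.

Suppose not, and let $s$ be a node of minimal length in $\ker(x) - t$. Let $s'$ be obtained from $s$ by changing the kind of its last entry to $0$. Neither $s$ nor $s'$ is in the tree $t$, so their cones are disjoint from $t$. The automorphism $\pi$ that swaps these cones therefore fixes $\bar p$, and so $\pi x \in X \subseteq M$. But $\ker(\pi x)$ contains $s'$, which has kind $0$. This is a contradiction.
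\end{proof}

\noindent So a statement relativized to $V$ is consistent with $\Ack$ + AC as soon as it holds in some $(M_\kappa(\I), \varepsilon)$. This already answers L\'evy's problem.

\begin{prop}\label{prop:delta0}
Let $\I$ consist of the finite sets of nodes of the form $\langle (n, 1, 0) \rangle$ with $n < \omega$. Then Replacement fails in $M_\kappa(\I)$ for a $\Delta_0$ formula.
\end{prop}
\begin{proof}
An object $y$ satisfies $y = \{y, \check n\}$ in the sense of $\varepsilon$ just in case it is a parentless atom with label $n$. The model has exactly one such atom for each $n$, so it satisfies
$$\forall n \in \omega \, \exists ! y \, (y = \{y, n\}).$$
An object containing all these atoms has an infinite kernel, and so is not in the model.
\end{proof}

\subsection{RP$^-$ $\not\to$ Replacement}

In the last model RP$^-$ fails as well, since RP$^-$ implies Replacement for $\Delta_0$ formulas. To obtain RP$^-$, we let the \textit{absence} of atoms carry the information. A transitive set can omit atoms, and so it can imitate an absence that is not really there.

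For a strictly increasing $\omega$-sequence $\mu$ of ordinals, define
\begin{enumerate}
\item $\I_\mu = \{t \mid t \text{ is a set of nodes of the form } \langle (\alpha, 1, 0) \rangle, \text{ where } \alpha \text{ is an ordinal not in } \ran(\mu)\}$;
\item $M_\mu = M(\I_\mu) \cap R_{\sup \ran(\mu)}$.
\end{enumerate}
Then $\I_\lambda$ is an ideal and $M_\lambda = M_\kappa(\I_\lambda)$.

\begin{lemma}\label{lemma:cofinal}
In $M_\lambda$, a map from $\omega$ cofinally into the ordinals is definable without parameters. Hence Replacement fails in $M_\lambda$.
\end{lemma}
\begin{proof}
An ordinal is a transitive set strictly well-ordered by membership. Such a set involves no atoms, so the ordinals of $M_\lambda$ are the objects $\check \alpha$ with $\alpha < \kappa$. An ordinal $\alpha < \kappa$ is the label of an atom in $M_\lambda$ if and only if $\alpha \notin \ran(\lambda)$. So $\check \lambda_n$ is defined in $M_\lambda$, uniformly in $n$, as the $n$-th ordinal that labels no atom. These objects have ranks unbounded in $\kappa$, so no member of $M_\lambda$ contains them all.
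\end{proof}

\begin{lemma}\label{lemma:simulate}
$M_\lambda \models$ RP$^\sim$.
\end{lemma}
\begin{proof}
Suppose that $M_\lambda \models \varphi(x)$, and fix $m$ with $x \in R_{\lambda_m}$. Consider the following statement about the ground.
\begin{itemize}
\item [] There is a strictly increasing $\omega$-sequence $\mu$ of ordinals extending $\langle \lambda_0, \dots, \lambda_m \rangle$ such that $M_\mu$ is supertransitive in $(U, \varepsilon)$, $x \in M_\mu$, and $M_\mu \models \varphi(x)$.
\end{itemize}
It is true, as $\lambda$ is a witness. It is expressed by an $\in$-formula whose parameters, $x$ and $\langle \lambda_0, \dots, \lambda_m \rangle$, lie in $R_{\lambda_{m+1}}$. So it has a witness $\mu \in R_{\lambda_{m+1}}$, and then $M_\mu \in R_\kappa$.

Let $\alpha$ be the label of a node in the kernel of a member of $M_\mu$. Then $\alpha < \lambda_{m+1}$, and $\alpha \notin \{\lambda_0, \dots, \lambda_m\}$ because these ordinals are in $\ran(\mu)$. Thus $\alpha \notin \ran(\lambda)$. By ($*$), $[M_\mu] \in M_\lambda$. This is a supertransitive set that contains $x$ and satisfies $\varphi(x)$.
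\end{proof}

\subsection{Homogeneous ideals}

The remaining three models are verified together.

\begin{definition}
An ideal $\I$ is \textit{homogeneous} if it is definable without parameters, and $e[t] \in \I$ whenever $t \in \I$ and $e$ is an embedding of $t$ that preserves kinds.
\end{definition}

\noindent If $\I$ is homogeneous, then $M_\kappa(\I)$ and $M(\I)$ satisfy the same sentences by Lemma \ref{lemma:ground}. So we may argue in the class model $M(\I)$. Every automorphism that preserves kinds induces an automorphism of $M(\I)$.

\begin{lemma}\label{lemma:disjoint}
Let $t$ be a tree, and let $\langle u_j \mid j \in J \rangle$ be a set-sized family of trees that include $t$. There are automorphisms $\pi_j$, preserving kinds and fixing $t$ pointwise, such that the sets $\pi_j[u_j] - t$ are pairwise disjoint and disjoint from every $u_i$.
\end{lemma}
\begin{proof}
Let $Z_j$ be the set of nodes in $u_j - t$ all of whose proper initial segments are in $t \cup \{\emptyset\}$. For $j \in J$ and $s \in Z_j$, choose pairwise distinct ordinals $\xi_{j, s}$ that occur as indices in no $u_i$. Let $s^j$ be $s$ with its last index changed to $\xi_{j, s}$.

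Each node $s$ or $s^j$ lies outside $t$ and has all its proper initial segments in $t \cup \{\emptyset\}$. So the cones of distinct such nodes are disjoint from each other and from $t$. Let $\pi_j$ swap the cones of $s$ and $s^j$ for all $s \in Z_j$ at once. Then $\pi_j[u_j] - t$ lies in the union of the cones of the $s^j$, and these cones meet no $u_i$.
\end{proof}

\begin{definition}
Let $t \subseteq K$ be trees. Choose pairwise distinct ordinals $\xi_s$, for $s \in K - t$, that do not occur as indices in $t$. Let $e$ be the identity on $t \cup \{\emptyset\}$, and for $s = r \cat (\ell, k, \xi) \in K - t$ let
$$e(s) = e(r) \cat (\ell, 1, \xi_s).$$
Then $e$ is an embedding of $K$, which we call a \textit{flattening of $K$ over $t$}.
\end{definition}

\noindent A flattening preserves labels, but it resets every kind outside $t$ to $1$.

\begin{theorem}\label{thm:homogeneous}
Let $\I$ be a homogeneous ideal.
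\begin{enumerate}
\item $M(\I) \models$ Replacement.
\item Suppose that, for each $t \in \I$, $\I$ contains the union of any set of its members any two of which intersect in $t$. Then $M(\I) \models$ Collection.
\item Suppose that $e[K] \in \I$ whenever $t \in \I$, $K$ is a tree with $t \subseteq K \subseteq \bigcup \I$, and $e$ is a flattening of $K$ over $t$. Then $M(\I) \models$ RP$^\sim$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) and (2), suppose that $M(\I) \models \forall x \in w \, \exists y \, \varphi(x, y, p)$, and let $t = \ker(w) \cup \ker(p)$. In the ground, choose a witness $y_x$ for each $x \eps w$, and let $u_x = t \cup \ker(y_x)$. Take automorphisms $\pi_x$ as in Lemma \ref{lemma:disjoint}. Since $\pi_x$ fixes $x$ and $p$, the object $\pi_x y_x$ is also a witness for $x$.

(1) If witnesses are unique, then $\pi_x y_x = y_x$. So $\pi_x[u_x] = u_x$, which forces $u_x = t$. Hence $[\{y_x \mid x \eps w\}]$ has kernel included in $t$, and it belongs to $M(\I)$.

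(2) The trees $\pi_x[u_x]$ are in $\I$, and any two of them intersect in $t$. So their union is in $\I$, and $[\{\pi_x y_x \mid x \eps w\}]$ belongs to $M(\I)$.

(3) Suppose that $M(\I) \models \varphi(x)$. By reflection in the ground, there is a limit ordinal $\alpha$ such that $R_\alpha$ is closed under $\ext$ and $X \mapsto [X]$, and $N = M(\I) \cap R_\alpha$ contains $x$ and satisfies $\varphi(x)$. Then $N$ is supertransitive in $(U, \varepsilon)$. Let $K$ be the union of the kernels of the members of $N$, and let $e$ be a flattening of $K$ over $\ker(x)$.

By Lemma \ref{lemma:embedding}, $e$ fixes $x$ and maps $N$ isomorphically onto a supertransitive subset of $U(e[K])$. Since $U(e[K])$ is supertransitive in $U$, so is $e[N]$. The object $[e[N]]$ has kernel $e[K] \in \I$, so it is in $M(\I)$. It contains $x$ and satisfies $\varphi(x)$.
\end{proof}

\subsection{Replacement $\land$ RP$^\sim$ $\not\to$ Collection}

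Define
\begin{enumerate}
\item $T$ is the class of nodes $\langle (0, k, \xi) \rangle$ and $\langle (0, k, \xi), (m, 1, \eta) \rangle$, where $1 \leq k < \omega$, $m < \omega$, and $m \neq k$ if $k \geq 2$;
\item $\IRepl = \{t \subseteq T \mid t \text{ is a tree in which only finitely many kinds occur}\}$.
\end{enumerate}

\begin{lemma}\label{lemma:repl}
$M(\IRepl)$ satisfies Replacement and RP$^\sim$, but not Collection.
\end{lemma}
\begin{proof}
$\IRepl$ is a homogeneous ideal, so Replacement holds. A parentless node of kind $1$ has children of every label $m < \omega$ in $T$. It follows that a flattening of a tree $K \subseteq T$ over $t$ has its range in $T$. The range has no kinds other than $1$ and those of $t$. So RP$^\sim$ holds by Theorem \ref{thm:homogeneous}.

For $k \geq 2$, a parentless atom of $M(\IRepl)$ has kind $k$ exactly when it has no child with label $k$ in the model. So the model satisfies
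$$\forall k \in \omega - 2 \ \exists a \, (a \text{ is a parentless atom with no child labelled } k).$$
An object containing a witness for every $k$ would have infinitely many kinds in its kernel.
\end{proof}

\subsection{Collection $\not\to$ RP$^-$}\label{sub:coll}

A \textit{branch} of a tree $t$ is an $\omega$-sequence of entries whose nonempty finite initial segments all lie in $t$.

\begin{lemma}\label{lemma:branches}
A branch of a finite union of trees is a branch of one of them. The same holds for the union of a set of trees any two of which intersect in the same tree $t$.
\end{lemma}
\begin{proof}
In the first case, one of the trees contains infinitely many initial segments of the branch, and hence all of them. In the second case we may assume that some initial segment $s$ is not in $t$. Then $s$ lies in exactly one of the trees. No other tree contains an extension of $s$, so this one contains every initial segment of the branch.
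\end{proof}

Let $\IColl$ be the class of trees that have no branch and whose nodes all have label $0$ and kind $1$.

\begin{lemma}\label{lemma:coll}
$M(\IColl)$ satisfies Collection, but not RP$^-$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:branches}, $\IColl$ is a homogeneous ideal that meets the hypothesis of Theorem \ref{thm:homogeneous} (2). So Collection holds.

The model satisfies the sentence ``there is an atom, and every atom has a child''. Suppose that a transitive $t \in M(\IColl)$ satisfies it too. Being an atom and being a child are $\Delta_0$, so in the ground we can choose a sequence of atoms in $t$, each a child of the one before. This gives a branch of $\ker(t)$, which is impossible.
\end{proof}

\subsection{Collection $\land$ RP$^\sim$ $\not\to$ RP}

We modify the last model so that the forbidden branches are recognized by an absence. Define
\begin{enumerate}
\item $T'$ is the class of nodes whose entries have labels in $\{0, 1\}$ and kinds in $\{1, 2\}$, and in which no entry of kind $2$ is immediately followed by an entry with label $1$;
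\item $\IRP = \{t \subseteq T' \mid t \text{ is a tree, and no branch of } t \text{ has infinitely many entries of kind } 2\}$.
\end{enumerate}

\begin{lemma}\label{lemma:rp}
$M(\IRP)$ satisfies Collection and RP$^\sim$, but not RP.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:branches}, $\IRP$ is a homogeneous ideal, and Theorem \ref{thm:homogeneous} (2) gives Collection. Let $e$ be a flattening of a tree $K \subseteq T'$ over $t \in \IRP$. Nodes of kind $1$ have children of both labels in $T'$, so $e[K] \subseteq T'$. A branch of $e[K]$ either is a branch of $t$ or has only entries of kind $1$ from some point on. Thus $e[K] \in \IRP$, and RP$^\sim$ holds.

Let $\psi(a, b)$ say that $b$ is a child of $a$ and that $b$ has no child with label $1$. In $M(\IRP)$, this holds exactly when $b$ is a child of $a$ of kind $2$. Every atom of the model has such a child, obtained by appending the entry $(0, 2, 0)$.

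Suppose RP holds. As in Proposition \ref{prop:arrows}, there is a transitive $t \in M(\IRP)$ that contains an atom and reflects both $\psi$ and $\exists b \, \psi$. Then every atom in $t$ has a child of kind $2$ in $t$. So $\ker(t)$ has a branch with infinitely many entries of kind $2$, contrary to $\ker(t) \in \IRP$.
\end{proof}

\begin{proof}[Proof of the Main Theorems]
By Theorem \ref{thm:model}, each of the ideals above gives a model of $\Ack$ + AC whose classes satisfy ZFC without Foundation. Main Theorem \ref{main1} follows from Proposition \ref{prop:delta0} and Lemmas \ref{lemma:cofinal} and \ref{lemma:simulate}.

For Main Theorem \ref{main2}, the arrows hold by Proposition \ref{prop:arrows}. Among the six principles of the diagram, the four models satisfy exactly the following.
\begin{itemize}
\item $M_\lambda$ satisfies RP$^-$ (Lemmas \ref{lemma:cofinal} and \ref{lemma:simulate}).
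\item $M_\kappa(\IRepl)$ satisfies Replacement, RP$^-$ and their conjunction (Lemma \ref{lemma:repl}).
\item $M_\kappa(\IColl)$ satisfies Collection and Replacement (Lemma \ref{lemma:coll}).
\item $M_\kappa(\IRP)$ satisfies all but RP (Lemma \ref{lemma:rp}).
\end{itemize}
Each principle fails in one of these models, and so does each implication that is not a composite of arrows.
\end{proof}

\begin{remark}
With urelements and Foundation, AC makes Collection, RP$^-$ and RP equivalent \cite{Yao}, which is why the models of \cite{GlazerYao} are choiceless. Lemmas \ref{lemma:repl}, \ref{lemma:coll} and \ref{lemma:rp} show that this equivalence fails in ZFC without Foundation. The difference is that any two urelements can be exchanged, whereas a non-well-founded set can remember a label and a parent.
\end{remark}

\end{document}
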